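\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}

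\begin{document}

\title{Stochastic Target Games and Dynamic Programming\\ via the Doob--Meyer Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a stochastic target game, a controller must bring a diffusion into a target with probability one against every action of an opponent. Bouchard and Nutz obtained a geometric dynamic programming principle for this game, and a viscosity characterization of its value, by regularizing supersolutions. We give a short probabilistic proof. The value process of a dual control problem is decomposed separately for each action of the opponent. The integrand in the decomposition is the derivative of a quadratic covariation, so it depends on that action in a non-anticipating way and yields a strategy. No smoothing, Perron construction, concavity or comparison principle for the equation is needed. We also make explicit an integrability convention on which the original proof relies, and show by an example that it cannot be omitted.
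\end{abstract}

\section{Introduction}

Two players act on the system
\begin{equation}\label{eq:dyn}
\begin{cases}
dX_s=\mu_X(s,X_s,\alpha_s)\,ds+\sigma_X(s,X_s,\alpha_s)\,dW_s,\\
dY_s=\mu_Y(s,X_s,Y_s,\nu_s,\alpha_s)\,ds+\sigma_Y(s,X_s,Y_s,\nu_s,\alpha_s)^\top dW_s,
\end{cases}
\end{equation}
started at time $t$ from $(x,y)\in\R^d\times\R$. The opponent chooses $\alpha$. The controller answers with $\nu=\mfu[\alpha]$, where $\mfu$ is a non-anticipating strategy, and wins if $Y_T\ge g(X_T)$ a.s.\ for every $\alpha$. The value $v(t,x)$ is the infimum of those $y$ from which the controller can win.

The geometric dynamic programming principle, introduced by Soner and Touzi \cite{ST} for problems without an opponent, has two parts. GDP1 says that from $y>v(t,x)$ the controller can keep $Y$ above $v(\cdot,X)$. GDP2 says that a controller who can bring $Y$ strictly above $v(\cdot,X)$ at an intermediate time can go on to win. In a game, GDP2 is the hard part: it calls for pasting a continuum of strategies, and no measurable selection theorem is available for this purpose.

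We know of two proofs. Bouchard and Nutz \cite{BN} first derive from GDP1 that $v$ is a viscosity supersolution of a Hamilton--Jacobi--Bellman equation. They then produce smooth supersolutions close to $v$ from controlled backward stochastic differential equations (BSDEs), using Krylov's shaking of coefficients \cite{Kry}, inf-convolution and mollification. The gradients provide feedback strategies, from which GDP2 and then the subsolution property follow. This requires a concave Hamiltonian and a comparison principle. Bayraktar and Li \cite{BL} give a more elementary proof, without concavity, by the stochastic Perron method. They enclose $v$ between the envelopes of two classes of stochastic semi-solutions, prove a viscosity property for each envelope by local modification and concatenation, and conclude by the comparison principle.

In both proofs, GDP2 is reached through the partial differential equation. Here we write the strategy down directly. The argument has three steps.
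\begin{itemize}
\item[(a)] For fixed $\alpha$, the capital needed to reach the target exactly solves a BSDE. Let $w(t,x)$ be its supremum over $\alpha$. This is an ordinary control problem, and $w\le v$.
\item[(b)] For fixed $\alpha$, the process $V=w(\cdot,X)$ has a Doob--Meyer decomposition (Lemma~\ref{lem:dual}). If $Y$ starts above $V$ and is given the same volatility $Z$, it stays above $V$.
\item[(c)] The volatility $Z_s$ is the left derivative of $\langle V,W\rangle$ at $s$, so it involves only the values of $\alpha$ up to time $s$. Thus the controls found in (b), one for each $\alpha$, already form a strategy (Proposition~\ref{prop:strategy}).
\end{itemize}
This one strategy gives $v=w$, GDP1 and GDP2, and the viscosity property of $v$ is that of $w$. Nothing has to be selected, because a strategy is not required to be measurable in $\alpha$.

The ingredients have a history. The function $w$ was studied by Peng \cite{Peng92}; see also \cite{BuL}. The identity $v=w$ is noted in \cite[Remark~3.2]{BN}, as a consequence of the main result there. Step (b) is the super-hedging argument of El Karoui and Quenez \cite{EQ}, with the nonlinear decomposition of Peng \cite{Peng99}. The closest relative of (c) is in Soner, Touzi and Zhang \cite{STZ}, where quadratic covariation is used to obtain one integrand for a family of mutually singular laws; see also \cite{NN,Nutz,PTZ}. Moreover, Bouchard, Moreau and Nutz \cite[Remark~2.2]{BMN} obtain non-anticipating martingales from a Doob--Meyer decomposition when proving GDP1 for games with controlled loss. Our observation is that these ideas settle GDP2 for the almost-sure game. Under a single probability measure they require neither aggregation nor any non-degeneracy of $X$.

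Section~\ref{sec:game} states and proves the theorem, using a lemma on $w$ in which no strategies appear. That lemma is essentially classical, but we prove it in Section~\ref{sec:dual}, so that the only result taken from BSDE theory is existence and uniqueness for Lipschitz drivers. The proof in \cite{BN} takes for granted that certain feedback controls are integrable. We keep one special case of this convention (Assumption~\ref{ass:adm}), and Section~\ref{sec:example}, which is not part of the proof, shows that the theorem is false if it is simply dropped.

\section{Geometric dynamic programming by duality}\label{sec:game}

We begin with the setting and the statement. The strategy is constructed in the second subsection, and the theorem is deduced in the third.

\subsection{Problem formulation}

Let $W$ be the canonical $d$-dimensional Brownian motion on $[0,T]$, and let $\F^t=(\Fc^t_s)$ be the augmented filtration of its increments after time $t$. Fix $p\ge2$, a compact set $A\subset\R^d$ and a Borel set $U\subset\R^d$, both non-empty. We write $\Ac^t$ and $\Uc^t$ for the $\F^t$-predictable processes in $L^p(\P\otimes ds)$ with values in $A$ and $U$, respectively. Put $\D=[0,T]\times\R^d$, $\D_T=\{T\}\times\R^d$ and $\D_{<T}=\D\setminus\D_T$.

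The coefficients in \eqref{eq:dyn} are continuous. For some $K>0$, the functions $\mu_X,\sigma_X$ are bounded by $K$ and $K$-Lipschitz in $x$, while $\mu_Y,\sigma_Y$ are $K$-Lipschitz in $y$ and satisfy
\[
(|\mu_Y|+|\sigma_Y|)(t,x,y,u,a)\le K(1+|y|+|u|).
\]
The function $g$ is bounded and Lipschitz. For $(\nu,\alpha)\in\Uc^t\times\Ac^t$, the solution of \eqref{eq:dyn} is denoted by $(X^\alpha,Y^{\nu,\alpha})$; its initial condition is always called $(t,x,y)$.

The set $\mfU^t$ of strategies consists of the maps $\mfu:\Ac^t\to\Uc^t$ such that, for all $s\in[t,T]$ and $\alpha,\alpha'\in\Ac^t$,
\begin{equation}\label{eq:na}
\{\alpha=\alpha'\text{ on }[t,s]\}\subset\{\mfu[\alpha]=\mfu[\alpha']\text{ on }[t,s]\}\quad\text{a.s.}
\end{equation}
With $Y^{\mfu,\alpha}:=Y^{\mfu[\alpha],\alpha}$, the value function is
\[
v(t,x):=\inf\{y\in\R:\ \exists\,\mfu\in\mfU^t\text{ such that }Y^{\mfu,\alpha}_T\ge g(X^\alpha_T)\text{ a.s.\ for all }\alpha\in\Ac^t\},
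\]
and $v_*$ is its lower-semicontinuous envelope. The next two conditions are Assumptions~1 and~3 of \cite{BN}.

\begin{assumption}\label{ass:inv}
For each $(t,x,y,z,a)\in\D\times\R\times\R^d\times A$, the equation $\sigma_Y(t,x,y,u,a)=z$ has exactly one solution $u=\hat u(t,x,y,z,a)$ in $U$, and $\hat u(\cdot,a)$ is continuous for every $a$.
\end{assumption}

\begin{assumption}\label{ass:lip}
The function $f(t,x,y,z,a):=\mu_Y(t,x,y,\hat u(t,x,y,z,a),a)$ is $K$-Lipschitz in $(x,y,z)$, and $|f(t,x,y,z,a)|\le K(1+|y|+|z|)$.
\end{assumption}

Thus the controller may prescribe the volatility $z$ of $Y$, and the drift is then $f$. In the proofs of \cite[Theorems~2.7 and~2.8]{BN}, the controller switches to a volatility $\sigma_X^\top D\vp$, where $\vp$ is smooth with bounded gradient, and the resulting control is treated as an element of $L^p$ without comment. We need this convention only for $D\vp=0$.

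\begin{assumption}\label{ass:adm}
Switching to zero volatility is admissible. That is, for any initial condition $(t,x,y)$, any $(\nu,\alpha)\in\Uc^t\times\Ac^t$ and any $\F^t$-stopping time $\tau$ with values in $[t,T]$, the process $\hat u(\cdot,X^\alpha,Y,0,\alpha)\1_{(\tau,T]}$ is in $L^p(\P\otimes ds)$, where $dY_s=f(s,X^\alpha_s,Y_s,0,\alpha_s)\,ds$ and $Y_\tau=Y^{\nu,\alpha}_\tau$.
\end{assumption}

This holds if $|\hat u(t,x,y,0,a)|\le K(1+|x|+|y|)$. In particular, it holds in the super-hedging model of \cite[Section~4]{BN}, where $\hat u(t,x,y,0,a)=0$.

For a smooth function $\vp$ and $a\in A$, set
\begin{align*}
\Lc^a\vp&:=\mu_X(\cdot,a)^\top D\vp+\tfrac12\mathrm{Tr}[\sigma_X\sigma_X^\top(\cdot,a)D^2\vp],\\
L^a\vp&:=f(\cdot,\vp,\sigma_X(\cdot,a)^\top D\vp,a)-\partial_t\vp-\Lc^a\vp.
\end{align*}
The Hamilton--Jacobi--Bellman equation of the game is
\begin{equation}\label{eq:hjb}
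\min_{a\in A}L^a\vp=0\ \text{ on }\D_{<T},\qquad \vp=g\ \text{ on }\D_T.
\end{equation}
Given a compact set $B\subset\D$ containing $(t,x)$, we write
\[
\theta^\alpha:=\inf\{s\ge t:(s,X^\alpha_s)\notin B\}\wedge T.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:inv} to~\ref{ass:adm} hold, and let $(t,x,y)\in\D\times\R$.
\begin{enumerate}
\item[\rm(i)] {\bf(GDP1)} If $y>v(t,x)$, there is $\mfu\in\mfU^t$ such that $Y^{\mfu,\alpha}\ge v(\cdot,X^\alpha)$ on $[t,T]$ a.s.\ for all $\alpha\in\Ac^t$.
\item[\rm(ii)] {\bf(GDP2)} Let $B\subset\D$ be compact with $(t,x)\in B$, and let $\phi$ be continuous with $\phi\ge v_*+\eta$ on $\partial B\setminus\D_T$, where $\eta>0$. If some $\mfu_o\in\mfU^t$ satisfies
\[
Y^{\mfu_o,\alpha}_{\theta^\alpha}\ge\phi(\theta^\alpha,X^\alpha_{\theta^\alpha})\1_{\{\theta^\alpha<T\}}+g(X^\alpha_T)\1_{\{\theta^\alpha=T\}}\quad\text{a.s.\ for all }\alpha\in\Ac^t,
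\]
then some $\mfu\in\mfU^t$ satisfies $Y^{\mfu,\alpha}_T\ge g(X^\alpha_T)$ a.s.\ for all $\alpha\in\Ac^t$. In particular, $y\ge v(t,x)$.
\item[\rm(iii)] The function $v$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, and it is a viscosity solution of \eqref{eq:hjb}. If \eqref{eq:hjb} satisfies the comparison principle for bounded semicontinuous sub- and supersolutions, there is no other bounded viscosity solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is the main theorem \cite[Theorem~2.7]{BN}, and (iii) contains \cite[Theorem~2.8 and Remark~2.10]{BN}. Those results also assume concavity, comparison, a condition at the terminal time, a bound on $\mu_Y$ relative to $\sigma_Y$, and boundedness of $v$. We use none of these, apart from comparison for uniqueness. GDP1 and the supersolution property are stated in \cite{BN} under fewer hypotheses than GDP2; we neither use nor reprove them in that generality.
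\end{remark}

We record that $\hat u$ is also continuous in $a$, which is evident in most examples.

\begin{lemma}\label{lem:cont}
Under Assumption~\ref{ass:inv}, the functions $\hat u$ and $f$ are jointly continuous.
\end{lemma}

\begin{proof}
Write $q=(t,x,y,a)$, let $(q_n,z_n)\to(q,z)$, and let $O$ be a closed ball centered at $z$. The maps $F_n:=\sigma_Y(q_n,\hat u(q,\cdot))$ converge to the identity uniformly on $O$. For large $n$, the map $z'\mapsto z'-F_n(z')+z_n$ therefore sends $O$ into itself, and Brouwer's theorem gives $z'\in O$ with $F_n(z')=z_n$. Hence $\hat u(q_n,z_n)\in\hat u(q,O)$. As $O$ is arbitrarily small, $\hat u(q_n,z_n)\to\hat u(q,z)$.
\end{proof}

\subsection{Construction of a non-anticipating strategy}

Given $(t,x)\in\D$ and $\alpha\in\Ac^t$, abbreviate $f_s(y,z):=f(s,X^\alpha_s,y,z,\alpha_s)$. For $s\in[t,T]$ and $\xi\in L^2(\Fc^t_s)$, the BSDE
\begin{equation}\label{eq:bsde}
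d\tilde Y_r=f_r(\tilde Y_r,\tilde Z_r)\,dr+\tilde Z_r^\top dW_r\ \text{ on }[t,s],\qquad\tilde Y_s=\xi
\end{equation}
has a unique $\F^t$-predictable solution with $\E[\sup|\tilde Y|^2+\int_t^s|\tilde Z_r|^2dr]<\infty$; see \cite{PP,EPQ}. We set $\Ec^\alpha_{r,s}[\xi]:=\tilde Y_r$. This is non-decreasing in $\xi$, by \eqref{eq:lin} below. Since $\Fc^t_t$ is trivial, we may define the real numbers
\[
J(t,x,\alpha):=\Ec^\alpha_{t,T}[g(X^\alpha_T)],\qquad w(t,x):=\sup_{\alpha\in\Ac^t}J(t,x,\alpha).
\]
Note that $w(T,\cdot)=g$. The following is proved in Section~\ref{sec:dual}.

\begin{lemma}\label{lem:dual}
Let Assumptions~\ref{ass:inv} and~\ref{ass:lip} hold.
\begin{enumerate}
\item[\rm(i)] The function $w$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, and it is a viscosity solution of \eqref{eq:hjb}.
\item[\rm(ii)] For each $(t,x)\in\D$ and $\alpha\in\Ac^t$, the process $V:=w(\cdot,X^\alpha)$ satisfies
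\begin{equation}\label{eq:dec}
dV_s=f_s(V_s,Z_s)\,ds+Z_s^\top dW_s-dR_s
\end{equation}
for a bounded predictable process $Z$ and a continuous non-decreasing process $R$.
\end{enumerate}
\end{lemma}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:strategy}
Let Assumptions~\ref{ass:inv} to~\ref{ass:adm} hold. Fix $(t,x,y)$, a compact set $B\subset\D$ containing $(t,x)$, and $\eta>0$. Suppose that $\mfu_o\in\mfU^t$ satisfies
\begin{equation}\label{eq:start}
Y^{\mfu_o,\alpha}_{\theta^\alpha}\ge w(\theta^\alpha,X^\alpha_{\theta^\alpha})+\eta\1_{\{\theta^\alpha<T\}}\quad\text{a.s.\ for all }\alpha\in\Ac^t.
\end{equation}
Then there is $\mfu\in\mfU^t$ such that $Y^{\mfu,\alpha}\ge w(\cdot,X^\alpha)$ on $[\theta^\alpha,T]$ a.s.\ for all $\alpha\in\Ac^t$.
\end{proposition}

The function $h$ and the level $M$ in the proof serve only to make the control $p$-integrable. If $\hat u$ has linear growth in $(x,y,z)$, one can take $h=0$ and $M=\infty$, and Step~3 is immediate. In that case $\eta=0$ is allowed as well, so that the infimum defining $v$ is attained.

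\begin{proof}
Let $M:=e^{KT}(1+|w|_\infty)$ and $h(s,x'):=\eps e^{-\lambda s}(1+|x'|^2)^{1/2}$. As $\mu_X$ and $\sigma_X$ are bounded, we can choose first $\lambda>0$ and then $\eps>0$ so that
\begin{equation}\label{eq:h}
\lambda h\ge\Lc^ah+K(h+|\sigma_X(\cdot,a)^\top Dh|)\ \text{ for all }a\in A,\qquad h\le\eta\ \text{ on }B.
\end{equation}
In the first three steps, $\alpha\in\Ac^t$ is fixed and dropped from the notation.

\emph{Step 1.} We define $\mfu[\alpha]$. By \eqref{eq:dec}, the covariation $Q:=\langle V,W\rangle$ equals $\int_t^\cdot Z_s\,ds$. By Lebesgue's differentiation theorem, we may use the bounded predictable version
\begin{equation}\label{eq:Z}
Z_s:=\lim_{n\to\infty}n\big(Q_s-Q_{(s-1/n)\vee t}\big),
\end{equation}
with $Z_s:=0$ where the limit does not exist. Set
\[
\bar V:=V+h(\cdot,X),\qquad\bar Z:=Z+\sigma_X(\cdot,X,\alpha)^\top Dh(\cdot,X).
\]
The process $\bar Z$ is bounded. By It\^o's formula and \eqref{eq:h}, the pair $(\bar V,\bar Z)$ again satisfies \eqref{eq:dec}, with another non-decreasing process in place of $R$.

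Let $Y:=Y^{\mfu_o,\alpha}$ on $[t,\theta]$. After $\theta$, give $Y$ the volatility $\bar Z$ until the time $\tau:=\inf\{s\ge\theta:Y_s\ge M\}\wedge T$, and zero volatility from then on:
\begin{equation}\label{eq:Y}
dY_s=f_s(Y_s,\zeta_s)\,ds+\zeta_s^\top dW_s\ \text{ on }[\theta,T],\qquad\zeta:=\bar Z\1_{(\theta,\tau]}.
\end{equation}
This amounts to solving two Lipschitz equations in succession. We put
\begin{equation}\label{eq:u}
\mfu[\alpha]:=\mfu_o[\alpha]\1_{[t,\theta]}+\hat u(\cdot,X,Y,\zeta,\alpha)\1_{(\theta,T]}.
\end{equation}
By the definitions of $\hat u$ and $f$, the process $Y$ solves \eqref{eq:dyn} with $\nu=\mfu[\alpha]$.

\emph{Step 2.} We show that $Y\ge V$ on $[\theta,T]$. On $\{\theta=T\}$, this is \eqref{eq:start}. On $\{\theta<T\}$, we have $Y_\theta\ge\bar V_\theta$ because $h\le\eta$ on $B$. On $[\theta,\tau]$ the stochastic integrals in $Y-\bar V$ cancel, so that $d(Y-\bar V)\ge-K|Y-\bar V|\,ds$. Hence, on $\{\theta<T\}$,
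\begin{equation}\label{eq:above}
Y\ge\bar V\ge V\quad\text{on }[\theta,\tau].
\end{equation}
If $\tau<T$, then $Y_\tau\ge M$ and $dY\ge-K(1+|Y|)\,ds$ afterwards. By the choice of $M$, it follows that $Y\ge|w|_\infty\ge V$ on $[\tau,T]$.

\emph{Step 3.} We show that $\mfu[\alpha]\in\Uc^t$. On $(\theta,\tau]$, \eqref{eq:above} gives $h(\cdot,X)-|w|_\infty\le Y\le M$. Thus $X$, $Y$ and $\zeta$ are bounded by a constant on this interval, and so is $\mfu[\alpha]$, by Lemma~\ref{lem:cont}. Therefore $\mfu[\alpha]$ agrees up to $\tau$ with an element of $\Uc^t$, and Assumption~\ref{ass:adm} covers $(\tau,T]$.

\emph{Step 4.} It remains to check \eqref{eq:na}. Given $\alpha,\alpha'\in\Ac^t$, consider the stopping time
\[
\rho:=\inf\Big\{s\ge t:\int_t^s\big(|\alpha_r-\alpha'_r|+|\mfu_o[\alpha]_r-\mfu_o[\alpha']_r|\big)\,dr>0\Big\}\wedge T.
\]
We compare the objects built from $\alpha$ with those built from $\alpha'$, outside a null set. By pathwise uniqueness, $X$ and $Y^{\mfu_o,\cdot}$ are the same on $[t,\rho]$. Hence $\theta\wedge\rho$ is the same, and so is the process $V=w(\cdot,X)$ stopped at $\rho$. Covariation commutes with stopping, so $Q$ is the same on $[t,\rho]$. Since \eqref{eq:Z} is a derivative from the left, $Z$ is the same at every time in $[t,\rho]$. Uniqueness for \eqref{eq:Y} now shows that $Y$ is the same on $[t,\rho]$, and so is $\tau\wedge\rho$.

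On the event $\{\alpha=\alpha'\text{ on }[t,s]\}$, we have $\mfu_o[\alpha]=\mfu_o[\alpha']$ on $[t,s]$ and thus $\rho\ge s$, a.s. On this event, every term in \eqref{eq:u} is therefore the same for $\alpha$ and $\alpha'$ throughout $[t,s]$.
\end{proof}

\subsection{Both parts of the dynamic programming principle and viscosity property}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mfu\in\mfU^t$ wins from $(t,x,y)$, and let $\alpha\in\Ac^t$. The process $Y^{\mfu,\alpha}$ and its volatility are square-integrable, and by Assumption~\ref{ass:inv} they solve \eqref{eq:bsde} with terminal value $Y^{\mfu,\alpha}_T\ge g(X^\alpha_T)$. Hence $y=\Ec^\alpha_{t,T}[Y^{\mfu,\alpha}_T]\ge J(t,x,\alpha)$. This proves $v\ge w$.

Conversely, let $y>w(t,x)$. Apply Proposition~\ref{prop:strategy} with $B=\{(t,x)\}$, so that $\theta^\alpha=t$, with $\eta=y-w(t,x)$ and a constant $\mfu_o$. We get a strategy with $Y^{\mfu,\alpha}\ge w(\cdot,X^\alpha)$ on $[t,T]$ for all $\alpha$. It wins, since $w(T,\cdot)=g$. Thus $v=w$, and (i) holds.

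Part (iii) is now Lemma~\ref{lem:dual}(i), the uniqueness being immediate from comparison. In particular, $v_*=w$. Finally, $(\theta^\alpha,X^\alpha_{\theta^\alpha})\in\partial B\setminus\D_T$ on $\{\theta^\alpha<T\}$. So the hypothesis of (ii) implies \eqref{eq:start}, and Proposition~\ref{prop:strategy} gives its conclusion.
\end{proof}

\section{On the dual control problem}\label{sec:dual}

This section proves Lemma~\ref{lem:dual}. Results of this kind are due to Peng \cite{Peng92,Peng99}, and the linearization in Step~1 is the usual one, as in \cite{EPQ}. The proofs are short here because the data are bounded and Lipschitz. We fix $(t,x)\in\D$ and write $\E_r$ for the conditional expectation given $\Fc^t_r$. The constant $C$ depends only on $K,T,d,g$ and may change from line to line.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
\emph{Step 1.} We start with an identity from which all estimates follow. Fix $\alpha\in\Ac^t$, $t\le r\le s\le T$ and $\xi\in L^2(\Fc^t_s)$, and let $(\tilde Y,\tilde Z)$ solve \eqref{eq:bsde}. Let $(V,Z,R)$ be any adapted triplet satisfying \eqref{eq:dec} on $[r,s]$, with $R$ continuous and of finite variation, such that $\sup|V|$, $Z$ and the total variation of $R$ are square-integrable. Write
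\[
f_\cdot(V,Z)-f_\cdot(\tilde Y,\tilde Z)=b\,(V-\tilde Y)+c^\top(Z-\tilde Z)
\]
with predictable $b,c$ bounded by $K$, and let $\Gamma$ be the stochastic exponential of $-\int_r^\cdot b_q\,dq-\int_r^\cdot c_q^\top dW_q$. It\^o's formula for $\Gamma(V-\tilde Y)$ yields
\begin{equation}\label{eq:lin}
V_r-\Ec^\alpha_{r,s}[\xi]=\E_r\Big[\Gamma_s(V_s-\xi)+\int_r^s\Gamma\,dR\Big].
\end{equation}
Moreover, $\Gamma>0$ and $\E_r[\sup_{[r,s]}|\Gamma-1|^4]\le C(s-r)^2$.

Taking $V=0$ and $Z=0$ gives $|J|\le C$. Taking for $V$ the solution of \eqref{eq:bsde} with another terminal value shows that $\Ec^\alpha_{r,s}$ is monotone and that $\Ec^\alpha_{r,s}[\xi-\eps]\ge\Ec^\alpha_{r,s}[\xi]-C\eps$ for $\eps>0$.

Next, put $G^\alpha_r:=\Ec^\alpha_{r,T}[g(X^\alpha_T)]$. By uniqueness, $G^\alpha_r=\Ec^\alpha_{r,s}[G^\alpha_s]$. Let $(V,Z)$ solve the BSDE on $[r,T]$ associated with another control $\alpha'$ and state process $X'$, with $V_T=g(X'_T)$. Then \eqref{eq:lin} applies, the density of $R$ being $f(\cdot,X^\alpha,V,Z,\alpha)-f(\cdot,X',V,Z,\alpha')$. The Cauchy--Schwarz inequality and Gronwall's estimate for $X^\alpha-X'$ give two conclusions. First, if $x'\in\R^d$, $\alpha'\in\Ac^r$, $E\in\Fc^t_r$ and $\alpha=\alpha'$ on $E\times(r,T]$, then
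\begin{equation}\label{eq:local}
|G^\alpha_r-J(r,x',\alpha')|\le C|X^\alpha_r-x'|\quad\text{a.s.\ on }E.
\end{equation}
With $r=t$, this shows that $J$ and $w$ are $C$-Lipschitz in $x$. Second, by the continuity of the coefficients and dominated convergence, $\alpha\mapsto G^\alpha_r\in L^2$ is continuous under convergence in $\P\otimes ds$-measure.

\emph{Step 2.} We prove that, for $t\le r\le s\le T$ and $\alpha\in\Ac^t$,
\begin{equation}\label{eq:two}
G^\alpha_r\le w(r,X^\alpha_r)\qquad\text{and}\qquad\Ec^\alpha_{r,s}[w(s,X^\alpha_s)]\le w(r,X^\alpha_r).
\end{equation}
Suppose first that $\alpha=\sum_i\1_{E_i}\alpha^i$ on $(r,T]$, for a finite partition $(E_i)\subset\Fc^t_r$ and $\alpha^i\in\Ac^r$. Using \eqref{eq:local} for a countable dense set of points $x'$, we find $G^\alpha_r=J(r,X^\alpha_r,\alpha^i)\le w(r,X^\alpha_r)$ on $E_i$. On $(r,T]$, the $\F^t$-predictable $\sigma$-field is generated, up to null sets, by $\Fc^t_r$ and the $\F^r$-predictable sets. Every $\alpha\in\Ac^t$ is therefore a limit in measure of such controls which agree with $\alpha$ up to time $r$. The first inequality follows by continuity.

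For the second, split $\R^d$ into countably many Borel sets $O_i$ of diameter at most $\eps$. Pick $x_i\in O_i$ and $\alpha^i\in\Ac^s$ with $J(s,x_i,\alpha^i)\ge w(s,x_i)-\eps$, and set
\[
\alpha':=\alpha\1_{[t,s]}+\1_{(s,T]}\sum_i\1_{\{X^\alpha_s\in O_i\}}\alpha^i\in\Ac^t.
\]
By \eqref{eq:local}, $G^{\alpha'}_s\ge w(s,X^\alpha_s)-C\eps$. Hence
\[
w(r,X^\alpha_r)\ge G^{\alpha'}_r=\Ec^\alpha_{r,s}[G^{\alpha'}_s]\ge\Ec^\alpha_{r,s}[w(s,X^\alpha_s)]-C\eps,
\]
and we let $\eps\to0$. As $J(t,x,\alpha)=\Ec^\alpha_{t,s}[G^\alpha_s]$, the two inequalities in \eqref{eq:two} also give
\begin{equation}\label{eq:dpp}
w(t,x)=\sup_{\alpha\in\Ac^t}\Ec^\alpha_{t,s}[w(s,X^\alpha_s)].
\end{equation}

\emph{Step 3.} We compare $\Ec^\alpha$ with the ordinary expectation. Apply \eqref{eq:lin} with $\xi=w(s,X^\alpha_s)$, $Z=0$ and $V$ constant in time, equal to $w(s,X^\alpha_r)$. Then $R$ has a bounded density, and we obtain
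\begin{equation}\label{eq:near}
\big|\Ec^\alpha_{r,s}[\xi]-\E_r[\xi]\big|\le C\,\E_r\big[|\Gamma_s-1|\,|X^\alpha_s-X^\alpha_r|\big]+C(s-r)\le C(s-r).
\end{equation}
Together with \eqref{eq:dpp} and $\E|X^\alpha_s-x|\le C\sqrt{s-t}$, this yields $|w(t,x)-w(s,x)|\le C\sqrt{s-t}$.

\emph{Step 4.} We prove (ii). Let $V=w(\cdot,X^\alpha)$. By \eqref{eq:two} and \eqref{eq:near}, $V_s-Cs$ is a bounded continuous supermartingale. The Doob--Meyer and martingale representation theorems give \eqref{eq:dec} with $R$ continuous and of finite variation. Summing
\[
|V_s-V_r|^2\le C\big(|X^\alpha_s-X^\alpha_r|^2+s-r\big)
\]
along partitions with mesh tending to zero shows that $d\langle V\rangle_s\le C\,ds$; that is, $Z$ is bounded. The increasing part of the supermartingale is then square-integrable, and so is the total variation of $R$.

To see that $R$ is non-decreasing, divide $[r,s]$ into $n$ equal intervals. On each of them, apply \eqref{eq:lin} with $\xi$ the value of $V$ at the right endpoint. The left-hand side is non-negative by \eqref{eq:two}. Conditioning on $\Fc^t_r$ and adding up, we get
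\[
\E_r\Big[\int_r^s\Gamma^n\,dR\Big]\ge0,
\]
where $\Gamma^n$ is pieced together from the $n$ exponentials and satisfies $\E[\sup|\Gamma^n-1|^4]\le C/n$. In the limit, $\E_r[R_s-R_r]\ge0$. So $R$ is a continuous submartingale of finite variation. Its martingale part is therefore constant, and $R$ is non-decreasing.

\emph{Step 5.} We finish with the viscosity property at $(t,x)\in\D_{<T}$. As $w$ is bounded, it suffices to consider smooth test functions $\vp$, bounded with bounded derivatives, which touch $w$ at $(t,x)$ globally from above or from below. By It\^o's formula, $\vp(\cdot,X^\alpha)$ satisfies \eqref{eq:dec} with $dR_r=L^{\alpha_r}\vp(r,X^\alpha_r)\,dr$. The function $(r,x',a)\mapsto L^a\vp(r,x')$ is bounded and continuous, and $A$ is compact. Hence \eqref{eq:lin} gives, as $s\downarrow t$,
\[
\vp(t,x)-\Ec^\alpha_{t,s}[\vp(s,X^\alpha_s)]=\E\Big[\int_t^sL^{\alpha_r}\vp(t,x)\,dr\Big]+o(s-t),
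\]
uniformly in $\alpha$. Taking the infimum over $\alpha$,
\[
\vp(t,x)-\sup_{\alpha\in\Ac^t}\Ec^\alpha_{t,s}[\vp(s,X^\alpha_s)]=(s-t)\min_{a\in A}L^a\vp(t,x)+o(s-t).
\]
By \eqref{eq:dpp} and monotonicity, the left-hand side is non-negative if $\vp\le w$ and non-positive if $\vp\ge w$. Dividing by $s-t$ and letting $s\downarrow t$ gives the super- and subsolution properties.
\end{proof}

\section{A counterexample without the admissibility convention}\label{sec:example}

We explain why Assumption~\ref{ass:adm} has to appear in Theorem~\ref{thm:main}.

\begin{remark}
In \cite{BN}, controls are switched at exit times of $(\cdot,X)$ from compact sets. It would be enough to impose Assumption~\ref{ass:adm} for these times. Indeed, in Step~3 of the proof of Proposition~\ref{prop:strategy}, we have $\tau=\theta$ on $\{Y_\theta\ge M\}$. On the complement, $Y$ is bounded on $[\theta,T]$, so $\mfu[\alpha]$ is bounded between $\theta$ and the exit time $\theta'\ge\tau$ from a large compact set. One then uses the assumption at $\theta$ for the first event and at $\theta'$ for the second.
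\end{remark}

\begin{proposition}
There is a model which satisfies all the hypotheses listed for \cite[Theorem~2.7]{BN}, but in which $v$ is discontinuous and GDP2 fails.
\end{proposition}

\begin{proof}
Take $d=p=2$, $T=1$, $A=\{0\}$, $U=\R^2$, $\mu_X=0$, $\sigma_X=\mathrm{Id}$, $\mu_Y=0$ and $g=0$. Strategies are then just controls, and $Y$ is a martingale which has to stay non-negative.

\emph{Step 1.} We define $\sigma_Y$. Let $e_n=(\cos\frac1n,\sin\frac1n)$ and $e'_n=(-\sin\frac1n,\cos\frac1n)$. Choose non-negative $\beta,\gamma_n\in C_c^\infty(\R)$ with $\beta(0)=\gamma_n(0)=1$ and $\gamma_n'(r)\ge(n-r)\vee(-1)$ for $r\ge0$, and choose $l_n>0$ with $\gamma_n(l_n)=0$. Set
\[
H_n(x):=\gamma_n(e_n\cdot x)\,\beta(n^2e'_n\cdot x),\qquad\kappa_n(x):=\max\{e_n\cdot DH_n(x),\,n-|x|,\,-1\}.
\]
Then $H_n(0)=1$, and for each $x\ne0$ we have $H_n(x)=0$ for large $n$. The function $\kappa_n$ is Lipschitz and $\kappa_n(re_n)=\gamma_n'(r)$ for $r\ge0$, so that $\int_0^{l_n}\kappa_n(re_n)\,dr=-1$. Let $c_n\ge1$ be an increasing sequence of bounds for $|DH_n|+|\Delta H_n|$.

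For a time $t_n\in(0,1]$, let $I_n:=[t_n/2,3t_n/4]$ and $b_n:=l_n/|I_n|$. Let $\Q_n$ be the Girsanov measure under which $W$ has drift $b_ne_n\1_{I_n}$, and put
\[
k_n:=4b_n|I_n|^{1/2}\,\|d\Q_n/d\P\|_{L^2(\P)}.
\]
We choose $t_1,t_2,\dots$ successively, with $t_{n+1}\le t_n/4$, so small that
\begin{equation}\label{eq:tn}
b_n\E^{\Q_n}\Big[\int_{I_n}\kappa_n(W_s)\,ds\Big]\le-\frac34,\qquad c_n^2\Big(1+\sum_{m<n}k_m^2\Big)t_n\le2^{-n}.
\end{equation}
This is possible because the first expression is within $l_n\mathrm{Lip}(\kappa_n)\sqrt{2t_n}$ of $-1$. Finally, take continuous functions $\psi_n$ with $k_n\1_{I_n}\le\psi_n\le k_n\1_{(t_n/4,t_n)}$ and define
\begin{align*}
\sigma_Y(t,x,u)&:=u-\sum_n\frac{\psi_n(t)}{1+\psi_n(t)}\,(e_n\cdot u-\kappa_n(x))^+e_n,\\
\hat u(t,x,z)&:=z+\sum_n\psi_n(t)\,(e_n\cdot z-\kappa_n(x))^+e_n.
\end{align*}
At each $t$, at most one $\psi_n(t)$ is non-zero. The two maps are thus inverse to each other, and $|\sigma_Y|\le1+2|u|$. The sums are locally finite since $\kappa_n(x)\ge n-|x|$, so both maps are continuous.

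\emph{Step 2.} We show that $v$ is bounded. The martingale property gives $v\ge0$. For $t>0$, the control $\hat u(\cdot,X,0)$ is bounded on $[t,1]$, so $v(t,\cdot)=0$. For $t=0$ and $X=x+W$, let
\[
Z:=\sum_n\1_{(t_{n+1},t_n]}DH_n(X),\qquad S:=4+\int_0^\cdot Z_s^\top dW_s,
\]
and let $\tau$ be the first zero of $S$, with $\tau=1$ if there is none. By \eqref{eq:tn}, $Z$ is square-integrable. Starting from $y=4$, the control $\nu:=\hat u(\cdot,X,Z\1_{[0,\tau]})$ produces $Y=S_{\cdot\wedge\tau}\ge0$. It equals $Z$ up to $\tau$, and $|\nu|\le\sum_n\psi_n$ afterwards. So $\nu$ is admissible if $\sum_nk_n^2\,\P(\tau<t_n)<\infty$.

For large $n$ we have $H_n(x)\le1$. As $H_n\ge0$ and $c_nt_n\le1$, It\^o's formula then gives
\[
S_s\ge S_{t_{n+1}}-1-c_n|W_{t_{n+1}}|-\tfrac12\quad\text{for }s\in[t_{n+1},t_n].
\]
Hence $\tau<t_n$ implies that $\sup_{s\le t_{n+1}}|S_s-4|>1$ or $c_n|W_{t_{n+1}}|>1$. By the inequalities of Doob and Chebyshev and by \eqref{eq:tn},
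\[
k_n^2\,\P(\tau<t_n)\le k_n^2\Big(\sum_{m>n}c_m^2t_m+2c_n^2t_{n+1}\Big)\le2^{1-n}.
\]
Thus $v\le4$. The remaining hypotheses of \cite{BN} hold because $\mu_Y=f=0$, the process $Y$ is a martingale, and \eqref{eq:hjb} is the backward heat equation.

\emph{Step 3.} We show that $v(0,0)\ge1/2$. Suppose that $\nu\in\Uc^0$ wins from $(0,0,y)$ with $y\le1/2$, and let now $Z:=\sigma_Y(\cdot,W,\nu)$. Since $Z$ and $d\Q_n/d\P$ are square-integrable,
\[
0\le\E^{\Q_n}[Y_1]\le\frac12+b_n\E^{\Q_n}\Big[\int_{I_n}e_n\cdot Z_s\,ds\Big].
\]
On $I_n$, we have $|\nu-Z|=k_n(e_n\cdot Z-\kappa_n(W))^+$. By \eqref{eq:tn} and the Cauchy--Schwarz inequality,
\[
\frac14\le b_n\E^{\Q_n}\Big[\int_{I_n}(e_n\cdot Z_s-\kappa_n(W_s))^+ds\Big]\le\frac14\,\E\Big[\int_{I_n}|\nu_s-Z_s|^2ds\Big]^{1/2}
\]
for every $n$. As the intervals $I_n$ are disjoint, this contradicts $\nu-Z\in L^2(\P\otimes ds)$.

We have shown that $v_*=0$ on $\D$ and $v(0,0)\ge1/2$. Now take $(t,x)=(0,0)$, $B=[0,\frac12]\times\{|x|\le1\}$ and $y=\phi=\eta=1/4$. Since $\sigma_Y(\cdot,0)=0$ on $B$, the control $\mfu_o=0$ satisfies the hypothesis of GDP2, although $y<v(0,0)$.
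\end{proof}

\end{document}
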